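\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}} \def\C{\mathbb{C}} \def\M{\mathcal{M}}
\def\om{\omega} \def\ev{\mathrm{ev}}

\begin{document}

\title{Lagrangian circle actions via one area identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hyvrier's formula for the Lagrangian Seidel element of half of a Hamiltonian circle action. One area identity, valid for any tame almost complex structure, is applied twice. In the manifold it finds the holomorphic sections of lowest Maslov index. In a tangent space it shows that they are regular. The proof needs no doubling, no invariant almost complex structure and no theory of partial indices.
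\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{2n},\om)$ be a closed connected symplectic manifold and let $L\subset M$ be a closed connected Lagrangian. We take $L$ to be \emph{monotone}: $\om=\lambda\mu_L$ on $\pi_2(M,L)$ with $\lambda>0$, and the minimal Maslov number $N_L$ is at least $2$. A Hamiltonian isotopy $\gamma=\{\gamma_t\}_{t\in[0,1]}$ with $\gamma_0=id$ and $\gamma_1(L)=L$ has a \emph{Lagrangian Seidel element} $S_L(\gamma)$ in the quantum homology of $L$. This relative version of Seidel's invariant \cite{Se1} is due to Hu and Lalonde \cite{HL} and to Hu, Lalonde and Leclercq \cite{HLL}.

McDuff and Tolman \cite{MT} found the leading term of the absolute Seidel element of a circle action. Hyvrier \cite{Hy} found that of $S_L(\gamma)$ when $\gamma$ is half of a circle action, and Kislev and Shelukhin \cite{KS} later adapted his argument to an example outside his hypotheses. Hyvrier doubles the fibration of $\gamma$ to a fibration over the sphere. From there he imports an invariant almost complex structure, together with the areas and indices computed in \cite{MT}. An area inequality then singles out the lowest sections. To prove them regular, he splits the linearized equation into scalar Riemann--Hilbert problems and applies Oh's theorem on partial indices \cite{Oh}.

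Here we stay over the disc and use an arbitrary almost complex structure. The area estimate becomes a two-line identity (Lemma \ref{area}). Regularity needs no separate theory, because the linearized equation is the original equation with $M$ replaced by a tangent space, so the same lemma solves it.

The ideas involved have earlier sources. The area estimate at the maximum is due to Seidel (see \cite[Lemma 3.1]{MT}) and is also the one used in \cite{Hy}. Our connection form is a case of one written down by Akveld and Salamon \cite{AS}. Seidel deduced regularity from the quadratic part of an area identity for exact Lefschetz fibrations of nonnegative curvature \cite[\S2.3]{Se2}; see also Wehrheim and Woodward \cite[Proposition 4.35]{WW}, and Savelyev \cite{Sa} for related automatic transversality. The point of this note is that this mechanism suffices for Hyvrier's theorem. We assume none of these results, only the standard facts that enter the definition of $S_L(\gamma)$.

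\subsection{Formulation of the main result}
The quantum homology $QH(L)$ is the homology of the pearl complex of Biran and Cornea \cite{BC}. This is the $\Z_2$--Morse complex of $L$ tensored with $\Z_2[q^{-1},q]$, $|q|=1$, with a differential deformed by holomorphic discs.

\begin{defn}
A path $\gamma$ as above is a \emph{half-turn} if it is the flow of a time-independent Hamiltonian $H$ with $\gamma_2=id$, so that $t\mapsto\gamma_{2t}$ is a circle action.
\end{defn}

The paths considered in \cite{Hy} are those homotopic to a half-turn with fixed endpoints. Such homotopies do not change $S_L(\gamma)$, so it is enough to treat half-turns.

We use the convention $\om(\cdot,X_H)=dH$ and add a constant to $H$ so that
$$\max H=0.$$
The maximal fixed component $F=H^{-1}(0)$ is a connected symplectic submanifold. Let $2k$ be its codimension and $w_{max}$ the sum of the weights of the action along it. The hypotheses are:
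\begin{itemize}
\item[(A1)] the action is semifree near $F$;
\item[(A2)] $L$ meets $F$ cleanly, in a nonempty Lagrangian submanifold $F^L$ of $F$.
\end{itemize}
By (A1) all weights normal to $F$ equal $-1$, so $w_{max}=-k$. By (A2), $\dim F^L=n-k$.

\begin{theorem}[{Hyvrier \cite[Theorem 1.3]{Hy}}]\label{main}
If $\gamma$ is a half-turn satisfying (A1) and (A2), then
$$S_L(\gamma)=[F^L]\otimes q^{-w_{max}}+\sum_{\mu_L(B)>0}a_B\otimes q^{-w_{max}-\mu_L(B)},$$
with $\deg a_B=\dim F^L+\mu_L(B)$. All the $a_B$ vanish if $k<N_L$, and in particular if $F$ has codimension two.
\end{theorem}

The right side is a cycle of the pearl complex: $[F^L]$ stands for a Morse cycle representing the class of $F^L$ in $H_{n-k}(L;\Z_2)$, and the $a_B$ are Morse chains. As in \cite{Hy}, classes $B\in\pi_2(M,L)$ with the same Maslov index, hence the same area, are identified.

Section 2 describes the fibration of $\gamma$ and Section 3 recalls the definition of $S_L(\gamma)$. The theorem is proved in Section 4.

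\section{Hamiltonian fibrations}

\subsection{The fibration associated to a path}
Let $D$ be the closed unit disc, with coordinates $z=x+iy=re^{2\pi it}$. The fibration of $\gamma$ is the pair
$$P=D\times M,\qquad N=\bigcup_{t\in[0,1]}\{e^{2\pi it}\}\times\gamma_t(L).$$
A \emph{section} is a smooth map $u:D\to M$ with $u(e^{2\pi it})\in\gamma_t(L)$, which we identify with its graph. A \emph{connection form} is a closed $2$--form $\tau$ on $P$ that restricts to $\om$ on the fibers and vanishes on $N$. The \emph{area} $\tau(u)$ is the integral of $\tau$ over the graph of $u$. By Stokes' theorem it is constant along homotopies of sections.

Let $J=\{J_z\}_{z\in D}$ be a family of $\om$--tame almost complex structures. The pair $(\tau,J)$ determines an almost complex structure on $P$. It equals $J_z$ on the fibers, preserves their $\tau$--orthogonal complement (the horizontal distribution), and makes $P\to D$ holomorphic. It is tamed by $\tau+c\,dx\wedge dy$ for large $c$.

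\subsection{A connection for autonomous paths}\label{connection}
In this subsection $M$ may be any symplectic manifold, and $\gamma$ the flow of any function $H$ with $\gamma_1(L)=L$. Put
$$\tau_0=\om-d(r^2H\,dt).$$
This form is smooth, since $2\pi r^2dt=x\,dy-y\,dx$. It vanishes on $N$, since the map $(t,p)\mapsto(e^{2\pi it},\gamma_t(p))$, $p\in L$, pulls back both of its terms to $dH\wedge dt$. Its horizontal distribution is spanned by $\partial_r$ and $\partial_t+r^2X_H$.

Fix any tame almost complex structure $J_0$ on $M$, independent of $z$. A section is $(\tau_0,J_0)$--holomorphic exactly when
\begin{equation}\label{CR}
\partial_tu-r^2X_H(u)=2\pi r\,J_0(u)\,\partial_ru.
\end{equation}

\section{Lagrangian Seidel elements}

Everything in this section is standard and holds for any path $\gamma$. We refer to \cite{AS,BC,HL,HLL}.

\subsection{Section classes}
The \emph{index} $\mu(u)$ of a section is the Maslov index of $u^*TM$ with the boundary condition $T_{u(e^{2\pi it})}\gamma_t(L)$. Any two section classes differ by an element of $\pi_2(M,L)$ \cite[\S2.2]{HLL}. Hence $\mu(u)-\mu(u')$ is a value of $\mu_L$, and monotonicity gives
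\begin{equation}\label{monotone}
\tau(u)-\tau(u')=\lambda\big(\mu(u)-\mu(u')\big).
\end{equation}

\subsection{Holomorphic sections}
The linearized equation at a holomorphic section $u$ is a Fredholm operator of index $n+\mu(u)$ \cite[Theorem C.1.10]{MS}. The section is \emph{regular} if this operator is onto. We write $\M_m(\tau,J)$ for the space of holomorphic sections of index $m$, and $\ev(u)=u(1)\in L$.

Gromov compactness \cite{Fr,MS} takes the following form. Suppose that $(\tau_\nu,J_\nu)\to(\tau,J)$ in $C^\infty$, and that $u_\nu$ are $(\tau_\nu,J_\nu)$--holomorphic sections with $\tau(u_\nu)$ bounded above. Then a subsequence converges to a $(\tau,J)$--holomorphic section $u$ together with finitely many bubbles in the fibers. Each bubble has positive area, and their areas add up to $\lim\tau(u_\nu)-\tau(u)$. If there is no bubble, the convergence is in $C^\infty$.

\subsection{The relative Seidel element}
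The fibers of $N$ over $1$ and $-1$ are $L_+=L$ and $L_-=\gamma_{1/2}(L)$. Choose Morse--Smale pairs $(f_\pm,g_\pm)$ on $L_\pm$ such that $f_-$ has a single local maximum $e$. Write $|\cdot|$ for the Morse index, and $W^u$, $W^s$ for the unstable and stable manifolds of the negative gradient flows.

A \emph{pearl trajectory} from a critical point $b$ of $f_-$ to a critical point $c$ of $f_+$ consists of a holomorphic section $u$, a chain in $L_-$ from $b$ to $u(-1)$, and a chain in $L_+$ from $u(1)$ to $c$. The chains are made of negative gradient lines and nonconstant $J_{\pm1}$--holomorphic discs. The \emph{index} of the trajectory is $\mu(u)$ plus the Maslov indices of the discs.

For generic data, the trajectories of index $m$ are cut out transversally in dimension $|b|-|c|+m$ whenever this number is at most one. They are finite in number when it is zero, and absent when it is negative. Generic data can be found with $(\tau,J)$ arbitrarily $C^\infty$--close to any given pair.

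\begin{defn}
Let $\#(c)\in\Z_2$ count the trajectories of index $|c|-n$ from $e$ to $c$. Then $S_L(\gamma)\in QH_n(L)$ is the class of the pearl cycle
\begin{equation}\label{seidel}
\sum_{c\in\mathrm{Crit} f_+}\#(c)\;c\otimes q^{\,n-|c|}.
\end{equation}
\end{defn}

This class is independent of the generic data, and depends only on the homotopy class of $\gamma$ with fixed endpoints.

\section{Proof of Theorem \ref{main}}

The following lemma is stated in the generality of \S\ref{connection}, because we also apply it to a vector space.

\begin{lem}\label{area}
Suppose that $H\leq0$ and that $u$ solves \eqref{CR}. Then $\tau_0(u)\geq0$, with equality only if $u$ is a constant in $H^{-1}(0)$.
\end{lem}

\begin{proof}
We have $\tau_0=\om-r^2dH\wedge dt-2rH\,dr\wedge dt$ and $dH=\om(\cdot,X_H)$. Therefore
\begin{align*}
\tau_0(u)&=\int_0^1\!\!\int_0^1\Big(\om\big(\partial_ru,\partial_tu-r^2X_H(u)\big)-2rH(u)\Big)\,dr\,dt\\
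&=\int_0^1\!\!\int_0^1 2r\Big(\pi\,\om(\partial_ru,J_0\partial_ru)+|H(u)|\Big)\,dr\,dt.
\end{align*}
Both terms are nonnegative. If the integral vanishes, then $H(u)=0$ and $\partial_ru=0$, so $u\equiv u(0)$.
\end{proof}

Now let $\gamma$ be as in the theorem and let $p\in F^L$. The constant map $u_p\equiv p$ is a section, it solves \eqref{CR}, and $\tau_0(u_p)=0$. The linear flow $d\gamma_t$ on $T_pM$ is generated by the quadratic part $Q$ of $H$ at $p$. By (A1) there is a symplectic identification $T_pM=\C^{n-k}\oplus\C^k$ in which
$$T_pF=\C^{n-k},\qquad d\gamma_t(v,w)=(v,e^{-\pi it}w),\qquad Q(v,w)=-\tfrac{\pi}{2}|w|^2.$$
The Maslov index of the loop $d\gamma_t(T_pL)$ is the degree of $\det(d\gamma_t)^2=e^{-2\pi ikt}$, so $\mu(u_p)=-k$. By \eqref{monotone}, every section satisfies
\begin{equation}\label{areaindex}
\tau_0(u)=\lambda\big(\mu(u)+k\big).
\end{equation}

\begin{prop}\label{lowest}
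The $(\tau_0,J_0)$--holomorphic sections of index at most $-k$ are the constants $u_p$, $p\in F^L$. They are regular.
\end{prop}

\begin{proof}
Such a section has $\tau_0(u)\leq0$ by \eqref{areaindex}. By Lemma \ref{area} it is a constant in $F$, and this constant is $u(1)\in L$.

Next, linearize \eqref{CR} at $u_p$. No derivative of $J_0$ appears, because $\partial_ru_p=0$. So the kernel consists of the smooth maps $\xi:D\to T_pM$ with
$$\partial_t\xi-r^2X_Q(\xi)=2\pi r\,J_0(p)\,\partial_r\xi,\qquad \xi(e^{2\pi it})\in d\gamma_t(T_pL).$$
These are the sections solving \eqref{CR} when $(M,L,H)$ is replaced by $(T_pM,T_pL,Q)$. Each has area zero, since the sections $s\xi$, $0\leq s\leq1$, join it to the zero map. By Lemma \ref{area} again, $\xi$ is a constant in $Q^{-1}(0)=T_pF$, and this constant is $\xi(1)\in T_pL$.

The kernel thus has dimension at most $\dim(T_pF\cap T_pL)=n-k$. The Fredholm index is $n+\mu(u_p)=n-k$, so the cokernel is zero.
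\end{proof}

The pair $(\tau_0,J_0)$ need not be generic for sections of higher index. The usual perturbation argument takes care of this.

\begin{cor}\label{nearby}
If $(\tau,J)$ is close enough to $(\tau_0,J_0)$, then no holomorphic section has index less than $-k$, and $\M=\M_{-k}(\tau,J)$ is a closed manifold with $\ev_*[\M]=[F^L]$ in $H_{n-k}(L;\Z_2)$.
\end{cor}

\begin{proof}
Let $u_\nu$ be holomorphic sections of index at most $-k$ for data converging to $(\tau_0,J_0)$. Then $\tau_0(u_\nu)\leq0$ by \eqref{areaindex}. In a Gromov limit the section has nonnegative area by Lemma \ref{area}, and each bubble has positive area. So there is no bubble, and a subsequence converges in $C^\infty$ to some $u_p$.

Hence, for nearby data, all holomorphic sections of index at most $-k$ lie in any prescribed neighbourhood of the compact manifold $\{u_p\}\cong F^L$. In particular they have index $-k$. The $u_p$ are regular, so by the implicit function theorem $\M$ is the image of an embedding of $F^L$ close to $p\mapsto u_p$. The composite of this embedding with $\ev$ is close, hence homotopic, to the inclusion $F^L\subset L$.
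\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Compute \eqref{seidel} with generic data to which Corollary \ref{nearby} applies. Nonconstant discs have positive Maslov index. So every trajectory has index $-k+\mu_L(B)$ for some $B$ with $\mu_L(B)\geq0$, and those of index $-k$ consist of a section in $\M$ and two gradient lines.

The trajectories of index $-k+\mu_L(B)$ contribute to \eqref{seidel} a term $a_B\otimes q^{k-\mu_L(B)}$, where $a_B$ is a Morse chain of degree $n-k+\mu_L(B)$. If $k<N_L$ and $\mu_L(B)>0$, this degree exceeds $n$, so $a_B=0$.

It remains to identify $a_0$. For $|c|=n-k$, its coefficient at $c$ counts the $u\in\M$ with $u(1)\in W^s(c)$ and $u(-1)\in W^u(e)$. The second condition follows from the first. Indeed, $u(-1)$ lies in some $W^u(b)$, which gives a trajectory from $b$ to $c$ in a space of dimension $|b|-n$, and this forces $b=e$. Thus
$$a_0=\sum_{|c|=n-k}\#_{\Z_2}\,\ev^{-1}\big(W^s(c)\big)\;c.$$
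This is the usual Morse cycle of the map $\ev:\M\to L$, obtained by intersecting with stable manifolds (see \cite{Sc}). It represents $\ev_*[\M]=[F^L]$. Since $k=-w_{max}$, the theorem follows.
\end{proof}

\begin{rem}
Periodicity of the flow served only to compute $Q$ and $\mu(u_p)$. Let $H$ be any autonomous Hamiltonian with $\gamma_1(L)=L$ whose maximal level $F$ is Morse--Bott. Suppose that $F$ meets $L$ cleanly in a nonempty manifold, of dimension $n+\mu(u_p)$ at each of its points $p$. Then the same proof gives the formula of Theorem \ref{main}, with $\mu(u_p)$ in place of $w_{max}$.
\end{rem}

\end{document}
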